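\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{hyp}[theo]{Assumptions}
\newtheorem{open}{Open Problem}
\theoremstyle{definition}
\newtheorem{exe}[theo]{Example}
\newtheorem{nb}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\Hb}{\mathsf{H}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\KMK}{\mathsf{K}\mathsf{M}_{0}\mathsf{K}}
\newcommand{\UH}{U_{\mathsf{H}}}
\newcommand{\Gen}{\mathsf{T}_{\mathsf{H}}}
\newcommand{\ess}{\mathrm{ess}}
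\newcommand{\e}{\varepsilon}
\newcommand{\kk}{\bm{k}}
\newcommand{\mm}{\bm{m}}

\begin{document}
\title[Optimal eventual compactness]{Optimal eventual compactness of collisionless kinetic semigroups in non-smooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the free transport semigroup in $L^{1}$, with diffuse boundary conditions and speeds at least $r_{0}>0$, in a domain of diameter $D$. Lods and Mokhtar-Kharroubi proved that it is compact for $t\geq5D/r_{0}$ if the wall is $\mathcal{C}^{1,s}$ with $s>\frac12$ and the kernel is isotropic and sufficiently regular. Assuming only uniform integrability of the kernel, we prove eventual compactness in all $\mathcal{C}^{1}$ domains and, for isotropic kernels, in all Lipschitz domains. For their class of kernels, compactness holds from the time $2D_{0}/r_{0}$, where $D_{0}\leq D$ is the maximal length of a chord, and no earlier if the kernel is positive. For arbitrary kernels we give a necessary and sufficient condition for eventual compactness and a formula for the essential type. It shows that the exponent $2$ is critical for a planar cusp. We also prove their conjecture on the spectral gap for partly diffuse walls, for every accommodation coefficient bounded away from zero.

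\noindent\textbf{Keywords:} Kinetic equation; Boundary operators; Eventual compactness; Essential type; Stochastic billiards.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the $L^{1}$-solutions of the transport equation
\begin{subequations}\label{1}
\begin{equation}
\partial_{t}\psi+v\cdot\nabla_{x}\psi=0,\qquad\psi(x,v,0)=f(x,v),\qquad(x,v)\in\Omega\times V,\quad t\geq0,
\end{equation}
with the boundary condition
\begin{equation}
\psi_{|\Gamma_{-}}=\Hb(\psi_{|\Gamma_{+}}),\qquad\Gamma_{\pm}=\{(x,v)\in\pO\times V\,;\,\pm v\cdot n(x)>0\}.
\end{equation}
\end{subequations}
Here $n(x)$ is the outward unit normal, at the points where it exists. The phase space is as follows.

\begin{hyp}\label{hypO}\leavevmode
\begin{enumerate}
\item $\Omega\subset\R^{d}$, $d\geq2$, is open and bounded, and the surface (Hausdorff) measure $\pi$ of $\pO$ is finite. There is a closed $\pi$-null set $\Sigma\subset\pO$ such that, near each point of $\pO\setminus\Sigma$ and in suitable orthonormal coordinates, $\Omega$ is the strict epigraph of a Lipschitz function.
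\item $V$ is the support of a nonzero, locally finite, orthogonally invariant Borel measure $\mm$ on $\R^{d}$, and $r_{0}:=\min_{v\in V}|v|>0$.
\end{enumerate}
We set $X=L^{1}(\Omega\times V,\dd x\otimes\mm(\dd v))$.
\end{hyp}

Lipschitz domains correspond to $\Sigma=\varnothing$; the set $\Sigma$ allows for cusps. The measure $\mm$ may be singular, as in one-speed and multigroup models. Let $D_{0}$ be the supremum of the lengths of the segments contained in $\Omega$. It is at most the diameter $D$. We put
$$\tau_{0}=\frac{D_{0}}{r_{0}},\qquad\kappa=\begin{cases}2&\text{if $\mm$ is absolutely continuous,}\\3&\text{otherwise.}\end{cases}$$
Our aim is to decide whether, and from which time, the semigroup $(\UH(t))_{t\geq0}$ governing \eqref{1} is compact.

\subsection{Related literature}
Eventual compactness of transport semigroups goes back to J\"orgens \cite{jorgens}, for absorbing walls. For diffuse walls it was obtained by Lods and Mokhtar-Kharroubi \cite{LMK}, whose paper is our starting point. Their Theorems 1.3 and 4.12 give compactness for $t\geq5D/r_{0}$, and hence exponential convergence. They assume that $\pO$ is $\mathcal{C}^{1,s}$ with $s>\frac12$, that $\mm$ has a differentiable density, and that the kernel is isotropic and obeys weighted bounds on its derivatives. They ask about the structure of the limit projection (Open Problem 1) and about $\mathcal{C}^{1}$ and piecewise $\mathcal{C}^{1}$ walls (Open Problem 2). They also conjecture a spectral gap for partly diffuse walls (Conjecture A.6). Their work relies on \cite{LMR,LMKT}.

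When $0\in V$ the rates of convergence are algebraic; see Aoki and Golse \cite{aoki}, Bernou and Fournier \cite{BF}, and \cite{LMKT}. In that setting, Bernou \cite{bernou1,bernou2,bernou3} treats $\mathcal{C}^{2}$ domains by Harris-type theorems, both for Maxwell walls with accommodation coefficient bounded below and for Cercignani--Lampis walls.

One-speed models are known as stochastic billiards. Evans \cite{evans} studied $\mathcal{C}^{1}$ and polygonal tables. Comets, Popov, Sch\"utz and Vachkovskaia \cite{CPSV} proved exponential convergence for connected Lipschitz tables which are $\mathcal{C}^{1}$ off a closed null set, with a positive reflection law independent of the incoming direction. They also observed that Doeblin's condition for the chain of rebounds can fail at a cusp. Lyapunov functions for such billiards in unbounded tubes appear in \cite{MVW}.

We borrow from \cite{CPSV,BF,bernou1} the idea that a few consecutive diffuse rebounds spread the law of a particle in space and time. There it is used to bound part of the law from below. Compactness requires control of the whole law.

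\subsection{Our contribution}
Write $\Gamma_{\pm}(x)=\{v\,;\,(x,v)\in\Gamma_{\pm}\}$, $\bm{\mu}_{x}(\dd v)=|v\cdot n(x)|\mm(\dd v)$, $\dd\mu=\pi(\dd x)\bm{\mu}_{x}(\dd v)$ and $L^{1}_{\pm}=L^{1}(\Gamma_{\pm},\dd\mu)$.

\begin{hyp}\label{hypH}
The boundary operator is $\Hb=\alpha\mathsf{R}+(1-\alpha)\K$, where $\alpha:\pO\to[0,1]$ is measurable and:
\begin{enumerate}
\item $\mathsf{R}\psi(x,v)=\psi(x,\mathcal{V}(x,v))$, the map $(x,v)\mapsto(x,\mathcal{V}(x,v))$ being a bi-measurable $\mu$-preserving bijection from $\Gamma_{-}$ onto $\Gamma_{+}$;
\item for some Borel kernel $\kk\geq0$,
$$\K\psi(x,v)=\int_{\Gamma_{+}(x)}\kk(x,v,v')\psi(x,v')\bm{\mu}_{x}(\dd v'),\qquad\int_{\Gamma_{-}(x)}\kk(x,v,v')\bm{\mu}_{x}(\dd v)=1.$$
\end{enumerate}
We set $a=\|\alpha\|_{L^{\infty}(\pO)}$ and call $\Hb$ diffuse if $a=0$.
\end{hyp}

Assumptions \ref{hypO} and \ref{hypH} hold throughout. For $z=(x,v')\in\Gamma_{+}$, let $p_{z}(\dd v)=\kk(x,v,v')\bm{\mu}_{x}(\dd v)$ be the law of the re-emitted velocity, and let
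$$\eta_{m}(z)=p_{z}\big(\{v\,;\,|v|>m\ \text{ or }\ \kk(x,v,v')>m\}\big).$$
The kernel is \emph{isotropic} if it depends only on $(x,|v|,|v'|)$. We consider two conditions.
\begin{enumerate}
\item[(W)] $\overline{\eta}_{m}:=\sup_{z\in\Gamma_{+}}\eta_{m}(z)\to0$ as $m\to\infty$.
\item[(S)] $\kk$ is isotropic, and the laws of $|v|$ under $p_{z}$, $z\in\Gamma_{+}$, form a relatively compact set for the total variation norm.
\end{enumerate}
Condition (W) is the collective weak compactness of \cite[Definition 3.6]{LMK}. The hypotheses of the main theorem of \cite{LMK} imply (S), and (S) implies (W); see Example \ref{exe:LMK}. Both conditions need only be checked off a null set of $z$, on which $\kk$ can be redefined. Our main result is the following.

\begin{theo}\label{theo:main}
Let $\Hb$ be diffuse and satisfy \emph{(W)}. Assume either that $\pO$ is of class $\mathcal{C}^{1}$, or that $\Omega$ is Lipschitz and $\kk$ is isotropic. Then $(\UH(t))_{t\geq0}$ is stochastic and has the following properties.
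\begin{enumerate}
\item $\UH(t)$ is weakly compact for $t\geq\kappa\tau_{0}$ and compact for $t\geq(\kappa+2)\tau_{0}$.
\item Under \emph{(S)}, $\UH(t)$ is compact for $t\geq\kappa\tau_{0}$.
\item If $\kk>0$, and $\mm$ is absolutely continuous or charges the sphere $\{|v|=r_{0}\}$, then $\UH(t)$ is not weakly compact for any $t<\kappa\tau_{0}$.
\item There are $C,\lambda_{\star}>0$ such that
$$\|\UH(t)-\mathbf{P}_{0}\|\leq Ce^{-\lambda_{\star}t}\quad(t\geq0),\qquad\mathbf{P}_{0}f=\sum_{i=1}^{n_{\star}}\Big(\int_{\Omega\times V}h_{i}f\Big)\Psi_{i}.$$
The $\Psi_{i}$ are finitely many invariant densities with $\Psi_{i}\Psi_{j}=0$ for $i\neq j$. The functions $h_{i}\geq0$ satisfy $\sum_{i}h_{i}=1$, and $h_{i}=1$ on $\{\Psi_{i}>0\}$. The only spectral value of the generator $\Gen$ in $\{\mathrm{Re}\,\lambda>-\lambda_{\star}\}$ is $0$, a simple pole of the resolvent with residue $\mathbf{P}_{0}$.
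\end{enumerate}
\end{theo}

For a positive kernel of the class considered in \cite{LMK}, in any bounded Lipschitz domain, we thus obtain
$$\UH(t)\text{ is compact}\iff t\geq2D_{0}/r_{0}.$$
For the unit-speed billiard with the cosine law, the exact threshold is $3D_{0}$. Points (1) and (4) prove the conjectures made in the two Open Problems of \cite{LMK}.

Some hypothesis on the kernel and on the wall is needed (Example \ref{exe:fail}). The next theorem identifies the exact one. Let $\mathsf{M}_{0}:L^{1}_{-}\to L^{1}_{+}$ be the transport along chords (Section \ref{sec:prel}). An increasing sequence of measurable sets $A_{j}\subset\Gamma_{+}$ is \emph{admissible} if it exhausts $\Gamma_{+}$ up to a null set and each operator $\KMK\ind_{A_{j}}$ is weakly compact. Let $U^{(j)}$ be the semigroup with boundary operator $\Hb\ind_{\Gamma_{+}\setminus A_{j}}$, for which particles reaching $A_{j}$ are absorbed.

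\begin{theo}\label{theo:crit}
Admissible sequences always exist. For any of them, $q(t):=\lim_{j}\|U^{(j)}(t)\|$ satisfies, for all $t\geq0$,
\begin{equation}\label{eq:crit}
q(t+\tau_{0})\leq\|\UH(t)\|_{\ess},\qquad\|\UH(t+(\kappa+1)\tau_{0})\|_{\ess}\leq1-(1-a)^{\kappa+2}(1-q(t)).
\end{equation}
If $a<1$, the semigroup $\UH$ is therefore quasi-compact if and only if $q(t)<1$ for some $t$. If $\Hb$ is diffuse, $\UH$ is eventually compact if and only if $q(t)=0$ for some $t$, and
\begin{equation}\label{eq:persson}
\omega_{\ess}(\UH)=\lim_{t\to\infty}t^{-1}\log q(t)=\lim_{j\to\infty}\omega_{0}(U^{(j)}).
\end{equation}
\end{theo}

Formula \eqref{eq:persson} is a kinetic analogue of Persson's formula \cite{persson}; see Wu \cite{wu} for related formulas for Markov kernels. In Section \ref{sec:exam} we apply the theorem to the Cercignani--Lampis kernel, which \cite{LMK} does not cover, and to a piecewise $\mathcal{C}^{1}$ planar domain with a cusp $\{|y|<s^{\gamma}\}$. There the semigroup is eventually compact exactly when $\gamma<2$, and quasi-compact exactly when $\gamma\leq2$.

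Our last result concerns partly diffuse walls.

\begin{theo}\label{theo:partly}
Let $a<1$. Assume that $\KMK$ is weakly compact, or that $\Omega$ and $\kk$ satisfy the hypotheses of Theorem \ref{theo:main}. Then $\UH$ is stochastic and quasi-compact, and conclusion \emph{(4)} of Theorem \ref{theo:main} holds. If $\KMK$ is weakly compact and $\mm$ is absolutely continuous, then
\begin{equation}\label{eq:theta}
\omega_{\ess}(\UH)\leq\tau_{0}^{-1}\log\theta,\qquad\theta=\tfrac12\big(a+\sqrt{4a-3a^{2}}\big)<1.
\end{equation}
\end{theo}

This proves \cite[Conjecture A.6]{LMK} and removes its restriction on the oscillation of $\alpha$; see Remark \ref{nb:conj}.

The proof in \cite{LMK} inverts a Laplace transform, and regularity is used to obtain decay along vertical lines. We work in the time variable instead. We stop a trajectory at a rebound where its law lies in a compact set independent of the initial datum. The essential norm of $\UH(t)$ is then at most the probability that this rebound occurs after time $t$. The optimal time is obtained by stopping just after the first flight which is not very short.

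\subsection{Notations}
A \emph{density} is a nonnegative function of integral one, and $\sup_{f}$ runs over the densities in $X$. A semigroup is \emph{stochastic} if it maps densities to densities. We denote by $\|B\|_{\ess}$ the distance from $B$ to the compact operators. The type and the essential type of a semigroup are $\omega_{0}(U)=\lim_{t\to\infty}t^{-1}\log\|U(t)\|$ and $\omega_{\ess}(U)=\lim_{t\to\infty}t^{-1}\log\|U(t)\|_{\ess}$. The semigroup is \emph{quasi-compact} if $\omega_{\ess}(U)<0$, or equivalently if $\|U(t)\|_{\ess}<1$ for some $t$.

\subsection{Organization of the paper}
Section \ref{sec:prel} describes the semigroup through its trajectories. Section \ref{sec:Hop} studies consecutive diffuse rebounds. Theorems \ref{theo:main} and \ref{theo:crit} are proved in Section \ref{sec:main}. Section \ref{sec:exam} contains the examples, including cusps. Appendix \ref{app:partly} proves Theorem \ref{theo:partly}, and Appendix \ref{app:vis} proves a geometric lemma needed for Theorem \ref{theo:main}(2).

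\section{Preliminary results}\label{sec:prel}

\subsection{Functional setting}
Let $\partial^{*}\Omega$ be the set of points of $\pO\setminus\Sigma$ at which the local graph is differentiable. It has full measure, and $\Gamma_{\pm}$ are understood as subsets of $\partial^{*}\Omega\times V$. Put $t_{\pm}(x,v)=\inf\{s>0\,;\,x\pm sv\notin\Omega\}$, so that $t_{\pm}\leq\tau_{0}$.

The set $\pO$ is rectifiable: up to a null set, it is a countable disjoint union of Borel subsets of $\mathcal{C}^{1}$ hypersurfaces, with normal $\pm n$. We may thus apply the area formula \cite[\S3.2]{federer} to the orthogonal projection of $\pO$ along $v$, and to its radial projection from a point $x$. The Jacobians at $y$ are $|v\cdot n(y)|/|v|$ and $|(y-x)\cdot n(y)|/|y-x|^{d}$.

It follows that almost every line parallel to $v$, and almost every open half-line issued from $x$, meets $\pO$ only at points of $\partial^{*}\Omega$, and transversally. The first projection also gives
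\begin{equation}\label{eq:chord}
\int_{\Omega\times V}g\,\dd x\,\mm(\dd v)=\int_{\Gamma_{\pm}}\dd\mu(x,v)\int_{0}^{t_{\mp}(x,v)}g(x\mp sv,v)\,\dd s,
\end{equation}
and shows that $\mathsf{M}_{0}u(x,v)=u(x-t_{-}(x,v)v,v)$ is an isometry from $L^{1}_{-}$ onto $L^{1}_{+}$.

Write $\mm(\dd v)=\mm_{0}(\dd\varrho)\dd\omega$ in polar coordinates $v=\varrho\omega$. The second projection gives the change of variables used in \cite{CPSV,LMKT}: for $x\in\partial^{*}\Omega$ and $g\geq0$,
\begin{equation}\label{eq:solid}
\int_{\Gamma_{-}(x)}g(v)\bm{\mu}_{x}(\dd v)=\int\varrho\,\mm_{0}(\dd\varrho)\int_{\pO}g\Big(\varrho\frac{y-x}{|y-x|}\Big)\J(x,y)\pi(\dd y).
\end{equation}
Here $y=x+t_{+}(x,v)v$ is the point hit from $x$, and
$$\J(x,y)=\chi(x,y)\frac{|(y-x)\cdot n(x)|\,|(y-x)\cdot n(y)|}{|x-y|^{d+1}}\leq|x-y|^{1-d},$$
where $\chi(x,y)=1$ if the open segment $]x,y[$ lies in $\Omega$, and $\chi(x,y)=0$ otherwise. The kernel $\J$ is symmetric, and $c_{d}=\int\J(x,y)\pi(\dd y)$ depends only on $d$.

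For isotropic $\kk$, speed and direction are independent under $p_{z}$. The direction follows the cosine law $c_{d}^{-1}|\omega\cdot n(x)|\dd\omega$, and the speed has $\mm_{0}$-density $c_{d}\varrho\,\kk(x,\varrho,|v'|)$.

We use three standard facts, on $\sigma$-finite measure spaces.
\begin{enumerate}
\item[(C1)] (Dunford--Pettis.) A family of nonnegative functions $g$ is relatively weakly compact in $L^{1}$ if and only if, for each $\e>0$, there is $G\in L^{1}$ with $\sup_{g}\|(g-G)^{+}\|_{1}\leq\e$. In that case $\sup_{g}\int_{B_{j}}g\to0$ whenever the sets $B_{j}$ decrease to a null set.
\item[(C2)] The closed convex hull of a (weakly) compact set is (weakly) compact. A norm limit of (weakly) compact operators is (weakly) compact.
\item[(C3)] Let $\phi$ be a weakly measurable map into a separable Banach space. There are increasing measurable sets, exhausting the measure space up to a null set, on each of which $\phi$ has relatively compact range.
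\end{enumerate}
For (C3), note that $\phi$ is Borel by Pettis' theorem, and that the image under $\phi$ of an equivalent probability measure is tight.

\subsection{About the semigroup $\UH$}
Given a density $f\in X$, we define a random trajectory with law $\PP_{f}$. Draw $(x_{0},v_{0})$ according to $f$, set $T_{0}=0$, and let
$$T_{n+1}=T_{n}+t_{+}(x_{n},v_{n}),\qquad x_{n+1}=x_{n}+t_{+}(x_{n},v_{n})v_{n},\qquad\ell_{n}=|x_{n+1}-x_{n}|.$$
At rebound $n\geq1$ the particle arrives in the state $z_{n}=(x_{n},v_{n-1})$. With probability $\alpha(x_{n})$ it is reflected, and $\mathcal{V}(x_{n},v_{n})=v_{n-1}$. Otherwise the rebound is \emph{diffuse}, and $v_{n}$ has law $p_{z_{n}}$. Let $\F_{n}$ be generated by $(x_{0},v_{0})$ and by the types and outcomes of the first $n$ rebounds. Note that $T_{n}$ and $z_{n}$ are $\F_{n-1}$-measurable. Put $T_{\infty}=\lim_{n}T_{n}$.

By \eqref{eq:chord}, $(T_{1},z_{1})$ has a density on $(0,\infty)\times\Gamma_{+}$. Rebounds and flights preserve absolute continuity. Hence the trajectory is almost surely well defined, and $(T_{n},x_{n},v_{n})$ has a density in
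$$Y=L^{1}((0,\infty)\times\Gamma_{-},\dd s\,\dd\mu).$$
The trajectory is likewise well defined from $\mu$-almost every starting point in $\Gamma_{-}$. We write $\mathsf{S}_{s}$ for the forward time shift by $s\geq0$ in $Y$; it is strongly continuous in $s$.

We define $\UH(t)f$ as the density of the state at time $t$ on the event $\{t<T_{\infty}\}$, and extend by linearity. The Markov property shows that $\UH$ is a positive contraction semigroup. It dominates the absorbing semigroup $U_{0}$, so $\|\UH(t)f-U_{0}(t)f\|\leq\|f\|-\|U_{0}(t)f\|$ for $f\geq0$. This gives strong continuity. The semigroup is stochastic if $T_{\infty}=\infty$ almost surely.

Splitting according to the events $\{T_{n}\leq t<T_{n+1}\}$ gives Arlotti's series \cite{arlotti}, recalled in \cite[Theorem 4.9]{LMK}. So $\UH$ is the semigroup of \cite{LMK} in the setting of that paper.

A \emph{stopping index} is an $(\F_{n})$-stopping time $N\in\{1,2,\dots,\infty\}$, given by a rule independent of $f$. Let $\A_{N}f\in Y$ be the density of $(T_{N},x_{N},v_{N})$ on $\{N<\infty\}$. This defines a positive contraction $\A_{N}:X\to Y$. On $\{N=\infty\}$, the symbol $T_{N}$ means $T_{\infty}$.

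\begin{lemme}\label{lem:stop}
For each $t\geq0$ there is a contraction $\mathcal{W}_{t}:Y\to X$ such that, for every stopping index $N$,
$$\big\|\UH(t)-\mathcal{W}_{t}\ind_{[0,t]}\A_{N}\big\|\leq\sup_{f}\PP_{f}(T_{N}>t).$$
\end{lemme}
\begin{proof}
For $0\leq u\in Y$, launch particles from the wall, with launching time and state distributed according to $u$. Let $\mathcal{W}_{t}u$ be the density of those in flight at time $t$; it exists by \eqref{eq:chord}. This defines a positive contraction. By the Markov property at $N$, $\mathcal{W}_{t}\ind_{[0,t]}\A_{N}f$ is the density of the state at time $t$ on $\{T_{N}\leq t<T_{\infty}\}$. The difference in the statement is thus a positive operator, and it maps $f$ to a function of mass $\PP_{f}(T_{N}>t)$.
\end{proof}

\section{General properties of the boundary operator}\label{sec:Hop}

\subsection{A change of variables for consecutive rebounds}
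Consider a particle which arrives in the state $z=(x,v')$ and makes $\kappa$ diffuse rebounds, at $y_{0}=x,y_{1},\dots,y_{\kappa-1}$. Let $u_{i}=\varrho_{i}(y_{i}-y_{i-1})/|y_{i}-y_{i-1}|$ be its intermediate velocities, and let $w\in\Gamma_{-}(y_{\kappa-1})$ be its final velocity. The paths $\xi=(\varrho_{1},y_{1},\dots,\varrho_{\kappa-1},y_{\kappa-1},w)$ form a space $\Pi$. We equip it with the measure $\dd\xi$ and define $Q$ as follows:
\begin{align*}
\kappa=2:&\quad\dd\xi=\mm_{0}(\dd\varrho_{1})\,\dd\mu(y_{1},w),\qquad Q=\kk(y_{1},w,u_{1});\\
\kappa=3:&\quad\dd\xi=\mm_{0}(\dd\varrho_{1})\pi(\dd y_{1})\,\varrho_{2}\J(y_{1},y_{2})\mm_{0}(\dd\varrho_{2})\,\dd\mu(y_{2},w),\\
&\quad Q=\kk(y_{1},u_{2},u_{1})\kk(y_{2},w,u_{2}).
\end{align*}
The measure $\dd\xi$ does not depend on $z$. By \eqref{eq:solid}, for a diffuse wall the path has density
$$P_{z}(\xi)=\varrho_{1}\kk(x,u_{1},v')\J(x,y_{1})\,Q.$$
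Its duration is $\vartheta_{x}(\xi)=\sum_{i=1}^{\kappa-1}|y_{i}-y_{i-1}|/\varrho_{i}$. For $x\in\R^{d}$ and $G\in L^{1}(\Pi)$, let $\Theta_{x}G$ be the image of $G\,\dd\xi$ under $\xi\mapsto(\vartheta_{x}(\xi),y_{\kappa-1},w)$.

\begin{lemme}\label{lem:theta}
Each $\Theta_{x}$ is a positive contraction from $L^{1}(\Pi)$ to $Y$, and $(x,G)\mapsto\Theta_{x}G$ is continuous.
\end{lemme}
\begin{proof}
We use an elementary fact. Let $M$ be a $\mathcal{C}^{1}$ submanifold of a Euclidean space, and let real functions $F_{j}$ converge to $F$ in $\mathcal{C}^{1}$ on compact subsets of $M$. If $g\in L^{1}(M)$ vanishes almost everywhere on $\{\dd F=0\}$, then the image of $g$ under $F$ is absolutely continuous. Moreover it is the limit, in total variation, of the images of $g$ under $F_{j}$.

Indeed, by density and a partition of unity, we may take $g$ continuous and compactly supported in a coordinate box where $|\partial_{1}F|$ is bounded below. For large $j$ we can use $F_{j}$ as first coordinate. The resulting densities converge pointwise and boundedly, with supports in a fixed compact set.

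Now let $x_{j}\to x$. If $\kappa=2$, then $\mm_{0}$ is absolutely continuous. We freeze $(y_{1},w)$, with $y_{1}\neq x$, and apply the fact to $\varrho_{1}\mapsto|y_{1}-x_{j}|/\varrho_{1}$.

If $\kappa=3$, we may assume that $G$ vanishes unless $y_{1}$ belongs to one Borel piece of $\pO$ contained in a $\mathcal{C}^{1}$ hypersurface $M$. With $\omega_{i}=u_{i}/\varrho_{i}$, we have
$$\nabla_{y_{1}}\vartheta_{x}=\omega_{1}/\varrho_{1}-\omega_{2}/\varrho_{2}.$$
For fixed $(\varrho_{1},y_{1},\varrho_{2})$, the tangential part of this vector vanishes for at most one inward unit vector $\omega_{2}$. By \eqref{eq:solid}, the critical set is therefore $\dd\xi$-null. For almost every $(\varrho_{1},\varrho_{2},y_{2},w)$ we can thus apply the fact on $M\setminus\{x,y_{2}\}$, with $g=G\J(\cdot,y_{2})$.

In both cases we integrate in the frozen variables. This gives $\Theta_{x}G\in Y$ and, by dominated convergence, $\Theta_{x_{j}}G\to\Theta_{x}G$. Joint continuity follows because the $\Theta_{x}$ are contractions.
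\end{proof}

\subsection{Weak and strong compactness}
Call rebound $n$ \emph{$m$-tame} if it is diffuse, $|v_{n}|\leq m$ and $\kk(x_{n},v_{n},v_{n-1})\leq m$. Consider the event that rebounds $n$ and $n+1$ are $m$-tame and $\ell_{n}\geq\delta$. By \eqref{eq:solid}, the conditional law of $(x_{n+1},v_{n+1})$ given $\F_{n-1}$, restricted to this event, has $\mu$-density at most
\begin{equation}\label{eq:dom}
m^{3}\mm_{0}([r_{0},m])\,\delta^{1-d}\,\ind_{\{|v|\leq m\}}\in L^{1}_{-}.
\end{equation}
Let $\ell(x,v)=|v|t_{+}(x,v)$. In Theorem \ref{theo:main}(1), the geometry enters only through the following escape condition.
\begin{enumerate}
\item[(E)] There are $\delta_{0},c_{0}>0$ such that $p_{z}(\ell(x,\cdot)\geq\delta_{0})\geq c_{0}$ for all $z=(x,v')\in\Gamma_{+}$.
\end{enumerate}

\begin{lemme}\label{lem:geom}\leavevmode
\begin{enumerate}
\item If $\Omega$ is Lipschitz, and the law of the direction under every $p_{z}$ dominates a fixed positive multiple of the cosine law, then \emph{(E)} holds.
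\item Let $\pO$ be $\mathcal{C}^{1}$ near a compact set $Z\subset\pO$. Let $A\subset\Gamma_{+}\cap(Z\times V)$ be measurable with $\sup_{A}\eta_{m}\to0$. Then $\sup_{z\in A}p_{z}(\ell<\delta)\to0$ as $\delta\to0$. If moreover $\eta_{m}\to0$ uniformly on each set $\{|v'|\leq R\}$, then $\KMK\ind_{A}$ is weakly compact.
\end{enumerate}
In particular, \emph{(E)} holds under the hypotheses of Theorem \ref{theo:main}.
\end{lemme}
\begin{proof}
(1) Every boundary point is the vertex of an open cone of fixed aperture and fixed height $\delta_{0}$ contained in $\Omega$. The integral of $|\omega\cdot n|$ over a spherical cap of fixed aperture is bounded below, uniformly in the unit vector $n$.

(2) Let $\e>0$. By uniform continuity of the normal near $Z$, there is $\delta>0$ such that $\ell(x,v)\geq\delta$ whenever $x\in Z$ and $v\cdot n(x)\leq-\e|v|$. Hence $p_{z}(\ell<\delta)\leq\eta_{m}(z)+C_{m}\e$ on $A$, which proves the first claim.

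Now consider two diffuse rebounds starting from $z\in A$. For suitable $m$ and $\delta$, the first is $m$-tame and is followed by a flight of length at least $\delta$, except with a small probability, uniformly in $z$. The speed on arrival is then at most $m$. So for large $m'\geq m$ the second rebound is $m'$-tame, again except with a uniformly small probability. We conclude by \eqref{eq:dom}, used with $m'$, and by (C1).
\end{proof}

With $A=\Gamma_{+}$, point (2) recovers for $0\notin V$ the weak compactness theorem \cite[Theorem 5.1]{LMR}. Norm compactness needs more information on $\J$. The next lemma is proved in Appendix \ref{app:vis}.

\begin{lemme}\label{lem:vis}
If $\Omega$ is Lipschitz and $\delta>0$, the functions $g_{x}=\J(x,\cdot)\ind_{\{|x-\cdot|\geq\delta\}}$, $x\in\partial^{*}\Omega$, form a relatively compact subset of $L^{1}(\pO)$.
\end{lemme}

\begin{propo}\label{prop:family}
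Let $\delta,t>0$ and $P_{z}^{\delta}=\ind_{\{|y_{1}-x|\geq\delta\}}P_{z}$. Under \emph{(W)}, the set
$$\mathcal{K}_{\delta,t}=\big\{\mathsf{S}_{s}\Theta_{x}P_{z}^{\delta}\,;\,0\leq s\leq t,\ z=(x,v')\in\Gamma_{+}\big\}$$
is relatively weakly compact in $Y$. If $\Omega$ is Lipschitz and \emph{(S)} holds, it is relatively compact.
\end{propo}
\begin{proof}
On the paths whose $\kappa$ rebounds are all $m$-tame, $P_{z}^{\delta}$ is bounded by the integrable function
$$G=m^{\kappa+1}\delta^{1-d}\ind_{\{\varrho_{1},\dots,\varrho_{\kappa-1},|w|\leq m\}}.$$
The other paths carry mass at most $\kappa\overline{\eta}_{m}$. Thus $\|(\mathsf{S}_{s}\Theta_{x}P_{z}^{\delta}-\mathsf{S}_{s}\Theta_{x}G)^{+}\|\leq\kappa\overline{\eta}_{m}$. By Lemma \ref{lem:theta}, the functions $\mathsf{S}_{s}\Theta_{x}G$, with $s\leq t$ and $x\in\pO$, form a compact set. The first claim follows from (C1).

Under (S), the factor $Q$ does not depend on $z$, and $P_{z}^{\delta}=\varrho_{1}\kk(x,\varrho_{1},|v'|)\,g_{x}(y_{1})\,Q$. For fixed $(\varrho_{1},y_{1})$, the integral of $Q$ in the other variables is $1$. So the bilinear map $(h,g)\mapsto h(\varrho_{1})g(y_{1})Q$ is continuous from $L^{1}(\mm_{0})\times L^{1}(\pO)$ to $L^{1}(\Pi)$. By (S) and Lemma \ref{lem:vis}, the family $(P_{z}^{\delta})_{z}$ is relatively compact. Lemma \ref{lem:theta} gives the second claim.
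\end{proof}

\begin{lemme}\label{lem:stoch}
Let $a<1$. If \emph{(W)} and \emph{(E)} hold, or if $\KMK$ is weakly compact, then $\UH$ is stochastic.
\end{lemme}
\begin{proof}
In the first case, choose $m$ with $\overline{\eta}_{m}\leq c_{0}/2$. Then
$$\PP_{f}(T_{n+1}-T_{n}\geq\delta_{0}/m\mid\F_{n-1})\geq(1-a)c_{0}/2.$$
In the second case, (C1) gives $\sigma>0$ such that $\int_{\{t_{+}<\sigma\}}\KMK\psi\,\dd\mu\leq\frac12$ for every density $\psi$. Then
$$\PP_{f}(T_{n+2}-T_{n+1}\geq\sigma\mid\F_{n-1})\geq(1-a)^{2}/2.$$
In both cases the conditional Borel--Cantelli lemma, along even $n$, gives $T_{\infty}=\infty$ almost surely.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{The essential norm of $\UH(t)$}
Call a stopping index $N$ \emph{regular} if the $\mu$-densities of $(x_{N},v_{N})$ on $\{N<\infty\}$ form a relatively weakly compact subset of $L^{1}_{-}$ as $f$ runs over the densities. Nothing is required of $T_{N}$. Set
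$$N^{*}=\inf\{n\geq N+\kappa\,;\,\text{rebounds }n-\kappa+1,\dots,n\text{ are diffuse}\}.$$

\begin{propo}\label{prop:key}
If $N$ is regular, then $\|\UH(t)\|_{\ess}\leq\sup_{f}\PP_{f}(T_{N^{*}}>t)$ for all $t\geq0$.
\end{propo}
\begin{proof}
By Lemma \ref{lem:stop}, it suffices to show that $\ind_{[0,t]}\A_{N^{*}}$ is compact.

Start a trajectory from $\zeta\in\Gamma_{-}$ at time $0$. Let $\nu$ be the first index which completes a run of $\kappa$ diffuse rebounds. For each $n\geq\kappa$, consider the law of $(T_{n},x_{n},v_{n})$ on the event that rebounds $n-\kappa+1,\dots,n$ are diffuse. Conditioning on $\F_{n-\kappa}$ shows that it is dominated by a mixture of the measures $\mathsf{S}_{s}\Theta_{x}P_{z}$. It is therefore absolutely continuous, by Lemma \ref{lem:theta}. Summing over $n$, we find that for almost every $\zeta$ the law of $(T_{\nu},x_{\nu},v_{\nu})$ on $\{\nu<\infty\}$ is given by some $\Phi_{\zeta}\in Y$, with $\|\Phi_{\zeta}\|\leq1$.

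The map $\zeta\mapsto\Phi_{\zeta}$ is weakly measurable. By (C3), there are increasing sets $B_{j}$ exhausting $\Gamma_{-}$ on which it has relatively compact range. The Markov property gives
$$\ind_{[0,t]}\A_{N^{*}}f=\ind_{[0,t]}\,\EE_{f}\big[\ind_{\{N<\infty,\,T_{N}\leq t\}}\mathsf{S}_{T_{N}}\Phi_{(x_{N},v_{N})}\big].$$
The contribution of $\{(x_{N},v_{N})\in B_{j}\}$ to this expectation lies in the closed convex hull of
$$\{0\}\cup\{\mathsf{S}_{s}\Phi_{\zeta}\,;\,s\leq t,\ \zeta\in B_{j}\},$$
a compact set independent of $f$. The rest has norm at most $\PP_{f}(N<\infty,\,(x_{N},v_{N})\notin B_{j})$. By regularity and (C1), this tends to $0$ as $j\to\infty$, uniformly in $f$. Compactness follows from (C2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:crit}]
By \eqref{eq:solid}, $\KMK\psi=\int_{\Gamma_{+}}\psi(z)\phi_{z}\,\dd\mu(z)$, where $\phi_{z}\in L^{1}_{-}$ is the density obtained from $z$ after two diffuse rebounds. Applying (C3) and (C2) to $z\mapsto\phi_{z}$ yields an admissible sequence.

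Let $(A_{j})$ be any admissible sequence and $I_{j}=\inf\{n\geq1\,;\,z_{n}\in A_{j}\}$. Then $U^{(j)}(t)f$ is the density of the state at time $t$ on $\{t<T_{I_{j}}\}$. Hence
$$\|U^{(j)}(t)\|=\sup_{f}\PP_{f}(T_{I_{j}}>t),$$
which is nonincreasing in $j$.

For each density $f$ we have $\|U^{(j)}(\tau_{0})f\|\leq\PP_{f}(z_{1}\notin A_{j})\to0$. So $\|U^{(j)}(\tau_{0})B\|\to0$ for every compact operator $B$. Since $0\leq U^{(j)}(t+\tau_{0})\leq U^{(j)}(\tau_{0})\UH(t)$, we get
$$\|U^{(j)}(t+\tau_{0})\|\leq\|\UH(t)-B\|+\|U^{(j)}(\tau_{0})B\|.$$
This proves the first inequality in \eqref{eq:crit}.

For the second, let $N=I_{j}+1$ if $I_{j}<\infty$ and rebounds $I_{j},I_{j}+1$ are diffuse, and let $N=\infty$ otherwise. Let $\psi$ be the $\mu$-density of $z_{I_{j}}$ on $\{I_{j}<\infty\}$. It is carried by $A_{j}$ and has mass at most $1$. The $\mu$-density of $(x_{N},v_{N})$ is at most $\KMK\psi$, so $N$ is regular.

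Given $\{I_{j}<\infty,\,T_{I_{j}}\leq t\}$, the rebounds $I_{j},\dots,I_{j}+\kappa+1$ are all diffuse with probability at least $(1-a)^{\kappa+2}$. In that case $T_{N^{*}}\leq t+(\kappa+1)\tau_{0}$. On $\{I_{j}=\infty\}$ we have $T_{N^{*}}=T_{I_{j}}$. Therefore
$$\PP_{f}\big(T_{N^{*}}\leq t+(\kappa+1)\tau_{0}\big)\geq(1-a)^{\kappa+2}\,\PP_{f}(T_{I_{j}}\leq t).$$
We apply Proposition \ref{prop:key} and let $j\to\infty$. This proves \eqref{eq:crit}, and with it the two equivalences and the first equality in \eqref{eq:persson}.

Finally, $q$ is submultiplicative and nonincreasing, so
\[\lim_{t\to\infty}\frac{\log q(t)}{t}=\inf_{t>0}\inf_{j}\frac{\log\|U^{(j)}(t)\|}{t}=\inf_{j}\omega_{0}(U^{(j)}).\qedhere\]
\end{proof}

\begin{nb}\label{nb:KMK}
If $\KMK$ is weakly compact, we may take $A_{j}=\Gamma_{+}$, and then $q(\tau_{0})=0$. Hence $\|\UH((\kappa+2)\tau_{0})\|_{\ess}\leq1-(1-a)^{\kappa+2}$. For diffuse walls, the standing assumption of \cite[Section 4]{LMK} thus implies eventual compactness by itself.
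\end{nb}

\subsection{The optimal compactness time}

\begin{theo}\label{theo:upper}
Let $\Hb$ be diffuse and let \emph{(W)} and \emph{(E)} hold. Then $\UH(\kappa\tau_{0})$ is weakly compact and $\UH((\kappa+2)\tau_{0})$ is compact. If $\Omega$ is Lipschitz and \emph{(S)} holds, $\UH(\kappa\tau_{0})$ is compact.
\end{theo}
\begin{proof}
Fix $\e>0$ and choose $n_{0}$ with $(1-c_{0})^{n_{0}}\leq\e$. For $0<\sigma<\tau_{0}/2$ and $n\geq1$, let
$$E_{n}=\{T_{n+\kappa-1}-T_{n}>(\kappa-1)\tau_{0}-\sigma\}.$$
On $E_{n}$ the flight leaving $x_{n}$ lasts more than $\tau_{0}/2$, so $\ell_{n}\geq D_{0}/2$. Hence $\PP_{f}(E_{n}\mid\F_{n-1})$ is the integral of $\Theta_{x_{n}}P_{z_{n}}^{D_{0}/2}$ over $\{(\kappa-1)\tau_{0}-\sigma<s\leq(\kappa-1)\tau_{0}\}$. These sets decrease to a null set as $\sigma\to0$. By Proposition \ref{prop:family} and (C1), we can fix $\sigma$ such that $\PP_{f}(E_{n})\leq\e/n_{0}$ for all $n$ and $f$.

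Put $\delta=\min(\delta_{0},\sigma r_{0}/n_{0})$ and $J=\inf\{n\geq1\,;\,\ell_{n}\geq\delta\}$. By (E), $\PP_{f}(J>n_{0})\leq\e$. On $\{J\leq n_{0}\}$ we have $T_{J}\leq\tau_{0}+n_{0}\delta/r_{0}\leq\tau_{0}+\sigma$. Let $N=J+\kappa-1$ if $J\leq n_{0}$, and $N=\infty$ otherwise. Outside $\{J>n_{0}\}\cup E_{1}\cup\dots\cup E_{n_{0}}$ we have $T_{N}\leq\kappa\tau_{0}$. Therefore
\begin{equation}\label{eq:2eps}
\PP_{f}(N<\infty,\ T_{N}\leq\kappa\tau_{0})\geq1-2\e\qquad\text{for all }f.
\end{equation}
Since $\{J\geq n\}\in\F_{n-1}$,
$$\A_{N}f=\sum_{n=1}^{n_{0}}\EE_{f}\big[\ind_{\{J\geq n\}}\mathsf{S}_{T_{n}}\Theta_{x_{n}}P_{z_{n}}^{\delta}\big].$$
Each term lies in the closed convex hull of $\{0\}\cup\mathcal{K}_{\delta,n_{0}\tau_{0}}$. By Proposition \ref{prop:family}, $\A_{N}$ is weakly compact, and it is compact if $\Omega$ is Lipschitz and (S) holds. By Lemma \ref{lem:stop} and \eqref{eq:2eps}, $\UH(\kappa\tau_{0})$ lies within $2\e$ of an operator with the same property. As $\e$ is arbitrary, both claims on $\UH(\kappa\tau_{0})$ follow.

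Next let $N_{1}=J+1$ if $J\leq n_{0}$, and $N_{1}=\infty$ otherwise. The first $n_{0}+1$ rebounds are all $m$-tame, except with probability at most $(n_{0}+1)\overline{\eta}_{m}$. By \eqref{eq:dom} and (C1), $N_{1}$ is regular. Since $N_{1}^{*}=N+2$, Proposition \ref{prop:key} and \eqref{eq:2eps} give $\|\UH((\kappa+2)\tau_{0})\|_{\ess}\leq2\e$.
\end{proof}

\begin{propo}\label{prop:lower}
Let $\Hb$ be diffuse with $\kk>0$. Assume that $\mm$ is absolutely continuous or charges $\{|v|=r_{0}\}$. Then $\UH(t)$ is not weakly compact for $t<\kappa\tau_{0}$.
\end{propo}
\begin{proof}
By the semigroup property we may assume $(\kappa-1)\tau_{0}\leq t<\kappa\tau_{0}$. Call a flight \emph{slow} if it lasts more than $t/\kappa$ and, when $\kappa=3$, has speed exactly $r_{0}$. The set $\{t_{+}>t/\kappa\}$ is open in $\Omega\times V$ and contains a point with $|v|=r_{0}$. So the initial flight is slow for a set of initial states of positive measure.

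Let $Z_{+}\subset\Gamma_{+}$ be the set of final states of slow flights from wall to wall. By Fubini's theorem, for almost every $(y,v)\in Z_{+}$ the section $Z_{+}(y)$ has positive $\bm{\mu}_{y}$-measure. The velocities in $-Z_{+}(y)$ start slow flights from $y$. Since $\kk>0$, a slow flight almost surely has positive conditional probability of being followed by another one.

Let $E$ be the event that the first $\kappa$ flights, including the initial one, are slow. By the above, there are $c>0$ and a set $B\subset\Omega\times V$ of positive measure on which $\PP(E\mid x_{0},v_{0})\geq c$. Take $(s_{*},y_{*})$ in the essential range of $(T_{1},x_{1})$ on $B$. Take densities $f_{j}$ carried by $B\cap\{|T_{1}-s_{*}|+|x_{1}-y_{*}|/r_{0}<1/j\}$.

Put $g(y)=s_{*}+(\kappa-2)|y-y_{*}|/r_{0}$. Under $\PP_{f_{j}}$, on $E$, we have $T_{\kappa-1}\leq t<T_{\kappa}$ and $|T_{\kappa-1}-g(x_{\kappa-1})|\leq1/j$. Hence $\UH(t)f_{j}$ gives mass at least $c$ to
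$$B_{j}=\big\{(x,v)\,;\,|t-t_{-}(x,v)-g(x-t_{-}(x,v)v)|\leq1/j\big\}.$$
For each $v$, the set $\bigcap_{j}B_{j}$ meets each chord parallel to $v$ in at most one point. It is null by \eqref{eq:chord}. By (C1), $(\UH(t)f_{j})_{j}$ is not relatively weakly compact.
\end{proof}

\subsection{Semigroup decay}

\begin{propo}\label{prop:decay}
If $\UH$ is stochastic and quasi-compact, conclusion \emph{(4)} of Theorem \ref{theo:main} holds.
\end{propo}
\begin{proof}
We use \cite[C-IV, Theorem 2.1]{nagel}: a bounded, positive, quasi-compact $C_{0}$-semigroup on a Banach lattice, with spectral bound $0$, converges exponentially in operator norm to a positive projection of finite rank.

Here the spectral bound is $0$, because $\omega_{\ess}(\UH)<\omega_{0}(\UH)=0$. So $\|\UH(t)-\mathbf{P}_{0}\|\leq Ce^{-\lambda_{\star}t}$ for such a projection $\mathbf{P}_{0}$. The semigroup is the identity on the range of $\mathbf{P}_{0}$ and has type at most $-\lambda_{\star}$ on its kernel. This gives the statements on $\Gen$.

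If $f$ is invariant, then $|f|\leq\UH(t)|f|$, and both sides have the same integral. Hence $|f|$ is invariant. The real invariant functions thus form a finite-dimensional vector sublattice of $X$, which has a basis of pairwise disjoint densities $\Psi_{i}$. Write $\mathbf{P}_{0}f=\sum_{i}(\int h_{i}f)\Psi_{i}$ with $h_{i}\in L^{\infty}$. Positivity gives $h_{i}\geq0$, and conservation of mass gives $\sum_{i}h_{i}=1$. Finally $\int h_{i}\Psi_{i}=1$ forces $h_{i}=1$ on $\{\Psi_{i}>0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Condition (E) holds by Lemma \ref{lem:geom}, and $\UH$ is stochastic by Lemma \ref{lem:stoch}. Points (1) and (2) follow from Theorem \ref{theo:upper} and the semigroup property. Points (3) and (4) follow from Propositions \ref{prop:lower} and \ref{prop:decay}.
\end{proof}

\section{Examples and open problems}\label{sec:exam}

In the examples of this section, $\Hb$ is diffuse.

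\begin{exe}\label{exe:LMK}
In \cite{LMK}, $\kk$ is isotropic and $\mm(\dd v)=\varpi(|v|)\dd v$. Assumptions 4.3 of that paper include the differentiability of $\varpi$ and of $\kk=\kk(x,\varrho,|v'|)$ in $\varrho$, and the bound
$$\sup_{(x,v')\in\Gamma_{+}}\int_{r_{0}}^{\infty}\varrho^{d+1}\big(\varrho\,\kk\,|\varpi'|+\varrho\,\varpi\,|\partial_{\varrho}\kk|+\kk\,\varpi\big)\dd\varrho<\infty.$$
The Lebesgue densities $c_{d}\varrho^{d}\varpi\kk$ of the re-emitted speed are then bounded in $W^{1,1}(r_{0},\infty)$ and have bounded first moments. So they are relatively compact in $L^{1}$, and (S) holds.

In general (S) implies (W). Indeed, the $\mm_{0}$-densities $c_{d}\varrho\kk$ are then tight and uniformly integrable, and they exceed $c_{d}r_{0}m$ wherever $\kk>m$.

The one-speed cosine law clearly satisfies (S). The uniform reflection law of \cite{evans} satisfies (W) and the hypothesis of Lemma \ref{lem:geom}(1). By Theorem \ref{theo:upper}, its semigroup is eventually compact on every Lipschitz table, in particular on polygons.
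\end{exe}

\begin{exe}\label{exe:fail}
Suppose that there are infinitely many densities $f_{i}$ whose images $\UH(t)f_{i}$ are pairwise disjoint densities. Testing on $f_{i}-f_{j}$ shows that $\|\UH(t)\|_{\ess}=1$. This happens for all $t$ in the following two cases.

(a) Let $\Omega$ be a ball, and let $V$ be an annulus with Lebesgue measure, cut into infinitely many concentric shells. Let $\kk(x,\cdot,v')$ be constant on the shell of $v'$ and zero elsewhere. Each shell is invariant. Thus (W) cannot simply be dropped from Theorem \ref{theo:main}.

(b) Let $\Omega=(0,1)^{2}$, $V=\mathbb{S}^{1}$ and $\Delta_{i}=(2^{-i-1},2^{-i})$ for $i\geq1$. On $\Delta_{i}\times\{0\}$, use the cosine law conditioned on hitting $\{0\}\times\Delta_{i}$, and symmetrically. Elsewhere use the cosine law. The kernel is bounded, by scaling, so (W) holds. Yet each pair of intervals traps its particles. Thus (W) alone does not suffice for anisotropic kernels in Lipschitz domains.
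\end{exe}

\begin{exe}[Cercignani--Lampis walls]
Let $\pO$ be $\mathcal{C}^{1}$, let $\kk$ be bounded, and assume
\begin{equation}\label{eq:drift}
\int|v|\,p_{z}(\dd v)\leq b|v'|+C\qquad\text{for some }b<1.
\end{equation}
Condition (W) may fail. We claim that $\UH$ is nevertheless stochastic, and compact for $t>(\kappa+2)\tau_{0}$.

By Markov's inequality and Lemma \ref{lem:geom}(2), the sets $A_{j}=\{|v'|\leq j\}$ are admissible. Fix $b'\in(b,1)$ and $j\geq C/(b'-b)$, and let $F(r)=r/(r+j)$. On $\{n<I_{j}\}$ we have $|v_{n-1}|>j$, and Jensen's inequality gives
$$\EE_{f}[F(|v_{n}|)\mid\F_{n-1}]\leq F(b'|v_{n-1}|)\leq F(|v_{n-1}|)-\frac{(1-b')j}{4|v_{n-1}|}.$$
We sum over $1\leq n<I_{j}$, using $0\leq F\leq1$ and $T_{n}-T_{n-1}\leq D_{0}/|v_{n-1}|$. This yields
$$\EE_{f}(T_{I_{j}}-\tau_{0})^{+}\leq\frac{4D_{0}}{(1-b')j}.$$
So $q(t)=0$ for $t>\tau_{0}$, and Theorem \ref{theo:crit} gives compactness.

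By \eqref{eq:drift} and Fatou's lemma, $\liminf_{n}|v_{n}|<\infty$ almost surely. So some $A_{j}$ is visited infinitely often. By Lemma \ref{lem:geom}(2), each visit is followed, with probability at least $\frac12$, by a flight lasting at least some $\sigma_{j}>0$. Hence $T_{\infty}=\infty$, and Proposition \ref{prop:decay} applies.

In the Cercignani--Lampis model (see \cite{bernou2}), with coefficients $r_{\perp}\in(0,1]$ and $r_{\parallel}\in(0,2)$, the re-emitted velocity is $G_{\parallel}-|G_{\perp}|n(x)$. Here $(G_{\parallel},G_{\perp})$ is a Gaussian vector in $n(x)^{\perp}\times\R^{2}$ whose mean has norm at most $b|v'|$, with $b=\max(\sqrt{1-r_{\perp}},|1-r_{\parallel}|)<1$. Suppose that the wall temperature lies between two positive constants. Then the covariance is bounded above and below, and the kernel is bounded. The event $\{|v|\geq r_{0}\}$ has probability bounded below. The kernel conditioned on this event is therefore bounded and satisfies \eqref{eq:drift}.
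\end{exe}

We now turn to piecewise $\mathcal{C}^{1}$ walls with a cusp.

\begin{theo}\label{theo:cusp}
Let $d=2$ and $\gamma>1$. Assume that $\pO\setminus\{0\}$ is of class $\mathcal{C}^{1}$ and that, for some $h_{0}\in(0,1)$,
$$\Omega\cap(-h_{0},h_{0})^{2}=\{(s,y)\,;\,0<s<h_{0},\ |y|<s^{\gamma}\}.$$
Let $\Hb$ be diffuse with an isotropic kernel satisfying \emph{(W)}, and let $r_{1}=\sup_{V}|v|<\infty$. Then $\UH$ is stochastic, and:
\begin{enumerate}
\item if $\gamma<2$, it is eventually compact;
\item if $\gamma=2$, it is quasi-compact but not eventually compact, and
$$-\frac{6+4\sqrt{2}}{\pi}\,r_{1}\leq\omega_{\ess}(\UH)\leq-\frac{6+4\sqrt{2}}{\pi}\,r_{0};$$
\item if $\gamma>2$, then $\|\UH(t)\|_{\ess}=1$ for all $t\geq0$.
\end{enumerate}
\end{theo}

In the formulas of this theorem and of its proof, $\pi$ is the usual constant. For one-speed models, (2) gives the exact essential type.

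\begin{proof}
The points $(x_{n})_{n\geq1}$ form a Markov chain with the symmetric kernel $\J/c_{d}$, which preserves the finite surface measure. By Poincar\'e recurrence, $\sum_{n}\ell_{n}=\infty$ almost surely. Speeds are bounded, so $\UH$ is stochastic.

Let $\mathscr{C}_{h}=\{(s,\pm s^{\gamma})\,;\,0<s<h\}$. By Lemma \ref{lem:geom}(2), the sets $A_{j}=\{x\notin\mathscr{C}_{1/j}\}$, $j>1/h_{0}$, are admissible. We estimate the corresponding function $q$.

\emph{Step 1: one flight.} Consider a rebound at $(s,-s^{\gamma})$ with $s$ small; the upper wall is symmetric. Put $\beta=\arctan(\gamma s^{\gamma-1})$. The polar angle $\phi\in(-\beta,\pi-\beta)$ of the new velocity has density $\frac12\sin(\phi+\beta)$.

The tangent from this point to the upper wall touches it at abscissa $u_{*}s$, where $u_{*}$ is the unique root larger than $1$ of $(\gamma-1)u^{\gamma}-\gamma u^{\gamma-1}=1$. The angle of this tangent is $\phi_{*}=\arctan(\gamma(u_{*}s)^{\gamma-1})\geq\beta$. If $\phi<\phi_{*}$, the particle leaves the square $(-h_{0},h_{0})^{2}$ without a rebound, by convexity of $s^{\gamma}$. We call this an \emph{escape}. Its probability is
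$$p(s)=\tfrac12\big(1-\cos(\phi_{*}+\beta)\big)\sim\tfrac14\gamma^{2}(1+u_{*}^{\gamma-1})^{2}s^{2\gamma-2}\qquad(s\to0).$$
For $\gamma=2$ we have $u_{*}=1+\sqrt2$. Thus $\lambda_{\gamma}:=\lim_{s\to0}p(s)/(\pi s^{\gamma})$ equals $\infty$, $(6+4\sqrt2)/\pi$ or $0$, according as $\gamma<2$, $\gamma=2$ or $\gamma>2$.

If $\phi>\phi_{*}$, the particle hits the upper wall at an abscissa $s'\in(0,u_{*}s)$. The length $\ell$ of the flight satisfies
$$\ell=\frac{s^{\gamma}+s'^{\gamma}}{\sin\phi},\qquad s^{\gamma}\leq\ell\leq Cs,\qquad s'-s=\ell\cos\phi.$$
Write $\EE'$ for the expectation restricted to $\{\phi>\phi_{*}\}$. On this event, $\sin(\phi+\beta)/\sin\phi=\cos\beta+\sin\beta\cot\phi$ lies in $[0,2]$. Also $s'/s\to1$ for fixed $\phi$. By dominated convergence,
$$\EE'\ell=\frac12\int_{\phi_{*}}^{\pi-\beta}(s^{\gamma}+s'^{\gamma})(\cos\beta+\sin\beta\cot\phi)\,\dd\phi\sim\pi s^{\gamma}.$$
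Hence, for fixed $\lambda>0$,
\begin{equation}\label{eq:mgf}
\EE'e^{\lambda\ell}=1-p(s)+\lambda\pi s^{\gamma}(1+o(1)).
\end{equation}
The quantity $\EE'(s'-s)$ is the same integral with an extra factor $\cos\phi$. Since $|s'^{\gamma}-s^{\gamma}|\leq Cs^{2\gamma-1}/\sin\phi$, its integrand is $2s^{\gamma}\cos\beta\cos\phi+O(s^{2\gamma-1}/\sin\phi)$. Therefore
$$|\EE'(s'-s)|\leq Cs^{2\gamma-1}\log(1/s).$$
The function $F(s)=1/\log(1/s)$ is increasing and concave on $(0,e^{-2})$, with $F'(s)=F(s)/(s\log(1/s))$. If $\gamma\geq2$, the tangent line inequality gives $\EE'F(s')\leq F(s)(1+Cs^{\gamma})$. As $\ell\geq s^{\gamma}$, we obtain, for small $s$,
\begin{equation}\label{eq:lyap}
\EE'\big[e^{-C\ell}F(s')\big]\leq F(s)\qquad(\gamma\geq2).
\end{equation}

\emph{Step 2: upper bound on $q$.} Let $h=1/j$ be small and $I=I_{j}$, and suppose $x_{1}\in\mathscr{C}_{h}$. For $n\leq I$, let $\Lambda_{n}=\ell_{1}+\dots+\ell_{n-1}$, and let $B_{n}$ be the event that none of these $n-1$ flights is an escape. Given $R>0$, set
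$$\sigma=\min\big(I,\ \inf\{n\,;\,\Lambda_{n}>R\}\big),\qquad M_{n}=\ind_{B_{n}}e^{\lambda\Lambda_{n}}.$$
Then $\sigma<\infty$ almost surely, $M_{1}=1$, and $M_{n\wedge\sigma}\leq e^{\lambda(R+Ch)}$. Martingales below refer to the filtration $(\F_{n-1})_{n\geq1}$.

Let $0<\lambda<\lambda_{\gamma}$. By \eqref{eq:mgf}, $M_{n\wedge\sigma}$ is a supermartingale when $h$ is small. Let $t>2\tau_{0}$ and $R=r_{0}(t-2\tau_{0})$. If $T_{I}>t$, then $x_{1}\in\mathscr{C}_{h}$ and $\sigma<I$, so $M_{\sigma}\geq e^{\lambda R}$. Optional stopping gives
\begin{equation}\label{eq:qup}
q(t)\leq e^{-\lambda r_{0}(t-2\tau_{0})}\qquad(0<\lambda<\lambda_{\gamma},\ t>2\tau_{0}).
\end{equation}

\emph{Step 3: lower bound on $q$ for $\gamma\geq2$.} Let $\lambda>\lambda_{\gamma}$ and $R=r_{1}t$. Choose $f$ such that $x_{1}\in\mathscr{C}_{\e}$ almost surely, where $\e<h$. For small $h$, $M_{n\wedge\sigma}$ is now a bounded submartingale, so $\PP_{f}(B_{\sigma})\geq e^{-\lambda(R+Ch)}$.

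Let $s_{n}$ be the abscissa of $x_{n}$. By \eqref{eq:lyap}, the process $\ind_{B_{n}}e^{-C\Lambda_{n}}F(s_{n})$, stopped at $\sigma$, is a supermartingale. On $B_{\sigma}\cap\{\sigma=I\}$ we have $s_{\sigma}\geq h$. Hence
$$\PP_{f}(B_{\sigma},\ \sigma=I)\leq e^{C(R+Ch)}F(\e)/F(h).$$
On $\{\sigma<I\}$ we have $\Lambda_{\sigma}>r_{1}t$, and so $T_{I}>t$. Letting $\e\to0$ gives $\|U^{(j)}(t)\|\geq e^{-\lambda(R+Ch)}$. We then let $h\to0$ and $\lambda\downarrow\lambda_{\gamma}$, and obtain
\begin{equation}\label{eq:qlow}
q(t)\geq e^{-\lambda_{\gamma}r_{1}t}.
\end{equation}
The three statements follow from \eqref{eq:qup}, \eqref{eq:qlow} and Theorem \ref{theo:crit}.
\end{proof}

Two quantitative questions are not settled here.

\begin{open}
In the setting of Theorem \ref{theo:main}(3), with \emph{(W)} but without \emph{(S)}, weak compactness starts exactly at $\kappa\tau_{0}$. Norm compactness starts between $\kappa\tau_{0}$ and $(\kappa+2)\tau_{0}$. What is the best upper bound over this class of kernels?
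\end{open}

\begin{open}
Is the constant $\theta$ in \eqref{eq:theta} optimal over all reflection laws?
\end{open}

\appendix

\section{The case of partly diffuse walls}\label{app:partly}

\begin{proof}[Proof of Theorem \ref{theo:partly}]
The semigroup is stochastic by Lemmas \ref{lem:geom} and \ref{lem:stoch}. If $\KMK$ is weakly compact, it is quasi-compact by Remark \ref{nb:KMK}.

In the other case, (W) and (E) hold. Choose $m$ with $\overline{\eta}_{m}\leq c_{0}/2$. Let $N=2$ if rebounds $1$ and $2$ are $m$-tame and $\ell_{1}\geq\delta_{0}$, and let $N=\infty$ otherwise. This index is regular by \eqref{eq:dom}, and $\PP_{f}(N^{*}=\kappa+2)\geq(1-a)^{\kappa+2}c_{0}/4$ for all $f$. By Proposition \ref{prop:key}, $\|\UH((\kappa+2)\tau_{0})\|_{\ess}<1$. In both cases, Proposition \ref{prop:decay} gives conclusion (4).

It remains to prove \eqref{eq:theta}. Here $\kappa=2$, and by Remark \ref{nb:KMK} we may assume $a>0$. Fix $n\geq2$. Let $N$ be the first index $i\in\{2,\dots,n\}$ such that rebounds $i-1$ and $i$ are diffuse, with $N=\infty$ if there is none. The $\mu$-density of $(x_{N},v_{N})$ is at most $\sum_{i=1}^{n-1}\KMK\psi_{i}$, where $\psi_{i}$ is the density of $z_{i}$. So $N$ is regular. Moreover $N^{*}\leq n$, and hence $T_{N^{*}}\leq n\tau_{0}$, whenever the first $n$ rebounds contain two disjoint pairs of consecutive diffuse rebounds.

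We can generate the types of the rebounds from independent uniform variables $\upsilon_{i}\in[0,1]$, rebound $i$ being diffuse when $\upsilon_{i}>\alpha(x_{i})$. Call $i$ a success if $\upsilon_{i}>a$. Successes are independent, and each is almost surely a diffuse rebound.

Let $b_{n}$ be the probability that $n$ trials contain no two consecutive successes. Then $b_{0}=b_{1}=1$ and $b_{n}=ab_{n-1}+a(1-a)b_{n-2}$. Since $\theta^{2}=a\theta+a(1-a)$, induction gives $b_{n}\leq\theta^{n-1}$. We split according to the end of the first pair of successes and use Proposition \ref{prop:key}:
$$\|\UH(n\tau_{0})\|_{\ess}\leq b_{n}+\sum_{i=2}^{n}b_{i-1}b_{n-i}\leq n\,\theta^{n-3}.$$
Letting $n\to\infty$ gives \eqref{eq:theta}.
\end{proof}

\begin{nb}\label{nb:conj}
Appendix A of \cite{LMK} works with $\KMK$ weakly compact; some such hypothesis is needed, by Example \ref{exe:fail}(a). With $\beta=1-\alpha$ and $\beta_{\infty}=\|\beta\|_{L^{\infty}}$, Conjecture A.6 there assumes
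$$\bm{c}_{\beta}=(1+\mathrm{osc}\,\beta)^{2}-\beta_{\infty}^{2}=a(a+2\beta_{\infty})<1.$$
This forces $a<1$, so Theorem \ref{theo:partly} gives the conjectured exponential convergence in operator norm. For $0<a<1$ we also have $\theta^{2}<a(2-a)\leq\bm{c}_{\beta}$. Thus \eqref{eq:theta} places the essential type strictly below the abscissa $-\lambda_{\beta}=\frac{r_{0}}{2D}\log\bm{c}_{\beta}$ of \cite{LMK}.
\end{nb}

\section{Proof of Lemma \ref{lem:vis}}\label{app:vis}

Let $x_{j}\in\partial^{*}\Omega$. Passing to a subsequence, we assume that $x_{j}\to x\in\pO$ and that $n(x_{j})$ converges. The indicators of $\{|y-x_{j}|\geq\delta\}$ converge off the sphere $\{|y-x|=\delta\}$. On that sphere they are indicators of caps, so they converge almost everywhere along a further subsequence.

We have $g_{x_{j}}\leq\delta^{1-d}$, and $g_{x_{j}}(y)\to0$ if $(y-x)\cdot n(y)=0$. By dominated convergence, it suffices to find a subsequence along which $\chi(x_{j},y)$ converges for almost every $y$ with $|y-x|\geq\delta$ and $(y-x)\cdot n(y)\neq0$.

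By the area formula, we may discard those such $y$ whose direction from $x$ lies in a given null set. In particular, we may assume that the open half-line from $x$ through $y$ meets $\pO$ only transversally, at points of $\partial^{*}\Omega$.

If $\chi(x,y)=0$, transversality shows that $]x,y[$ contains a point outside $\overline{\Omega}$. Then $\chi(x_{j},y)=0$ for large $j$.

Suppose that $\chi(x,y)=1$, and let $r>0$. For large $j$, the points of $]x_{j},y[$ at distance at least $r$ from $x_{j}$ lie in $\Omega$. This follows from transversality near $y$ and from compactness elsewhere. It remains to examine the segment near $x_{j}$.

Choose $R\in(0,\delta/2)$ and coordinates $(\xi,\zeta)\in\R^{d-1}\times\R$ in which $\Omega$ coincides with $\{\zeta>\varphi(\xi)\}$ inside the ball $B(x,2R)$. Here $\varphi$ is $L$-Lipschitz on $\R^{d-1}$. For large $j$ we have $|x_{j}-x|<R$ and $x_{j}=(\xi_{j},\varphi(\xi_{j}))$. Set $r=R/\sqrt{1+L^{2}}$ and, for unit vectors $e\in\R^{d-1}$,
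$$b_{j}(e)=\sup_{0<s\leq r}\frac{\varphi(\xi_{j}+se)-\varphi(\xi_{j})}{s}.$$
These functions are bounded by $L$ and are $L$-Lipschitz. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to some $b$.

Consider the open half-line from $x_{j}$ with direction $(e,p)$. If $p>b_{j}(e)$, its initial piece of length $r$ lies in $\Omega$. If $p<b_{j}(e)$, it leaves $\Omega$ within distance $R<|y-x_{j}|$ of $x_{j}$. Indeed, it does so at once if $p<-L$, and otherwise $|p|\leq L$ and the definition of $b_{j}$ applies.

Hence $\chi(x_{j},y)$ is eventually constant, unless $y-x$ is vertical or is a positive multiple of some $(e,b(e))$. These directions form a null set, which completes the proof. \qed

\end{document}
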